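\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\L{\mathbb{L}}
\def\sphere{\widehat{\mathbb{C}}}
\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}
\def\dist{\operatorname{dist}}
\def\eps{\varepsilon}

\begin{document}

\title{Least expansion of postcritically finite rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Postcritically finite maps, Lyapunov exponents, moduli space}
\subjclass[2020]{Primary: 37F10; Secondary: 37F15, 37F46}

\begin{abstract}
All Lyapunov exponents on the Julia set of a rational map with $n$ postcritical points are at least $c/n^2$, where $c>0$ depends only on the degree and is universal for hyperbolic maps. The power of $n$ is optimal in every degree. We deduce the sharp rate at which postcritically finite quadratic rational maps can escape to infinity in moduli space.
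\end{abstract}

\maketitle

\section*{Introduction}

Let $f:\sphere\to\sphere$ be a rational map of degree $d\ge2$ which is {\sf postcritically finite}, that is, whose critical values have finite forward orbits. Denote by $P$ the union of these orbits and by $n=n(f)$ the number of points of $P$. By the work of Thurston and of Douady and Hubbard (see~\cite{DH} and~\cite[\S19]{MilnorBook}), $f$ expands an orbifold metric on its Julia set $J$. The proof combines the Schwarz lemma with compactness and gives no rate. In this paper we determine how weak the expansion can be in terms of $n$.

Our motivation comes from Kiwi's classification~\cite{Kiwi} of quadratic rational maps over the completed field $\L$ of Puiseux series. Such a map describes a path going to infinity in the moduli space $\mathcal{M}_2$ of complex quadratic maps, unless it is simple. In the absence of an attracting fixed point it has a fixed Rivera domain and a critical point with infinite orbit. Thus postcritically finite maps can follow the path only at the price of larger and larger postcritical sets. Puiseux series do not tell what the price is, since they only see a bounded number of iterates. The complex counterpart of the Rivera domain is a region where the dynamics is almost an isometry, and the question of how long an almost isometry can last makes sense in every degree.

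For an $f$-invariant probability measure $\mu$ on $J$, let $\chi(\mu)=\int\log|f'|\,d\mu$ be its Lyapunov exponent, computed in the spherical metric. Let $D(f)$ be the product of the local degrees of $f$ at the critical points which lie in $J$. Note that $D(f)\le 2^{2d-2}$, and that $D(f)=1$ when $f$ is hyperbolic.

\begin{introtheorem}\label{ithr:main}
For every $D\ge1$ there exists $c(D)>0$ with the following property. If $f$ is a postcritically finite rational map with $n$ postcritical points and $D(f)\le D$, then
$$\chi(\mu)\ge \frac{c(D)}{n^2}$$
for every invariant probability measure $\mu$ on the Julia set. In particular, the multiplier $\lambda$ of a repelling cycle of period $m$ satisfies $\log|\lambda|\ge c(D)\,m/n^2$.
\end{introtheorem}

The statement is a counterpart for rational maps of Penner's theorem~\cite{Penner}, according to which the entropy of a pseudo-Anosov map is at least a constant divided by the absolute value of the Euler characteristic. For rational maps the square cannot be avoided.

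\begin{introtheorem}\label{ithr:sharp}
For every $d\ge2$ there exist $C_d>0$ and hyperbolic postcritically finite maps of degree $d$, with $n$ arbitrarily large, having a repelling fixed point whose multiplier satisfies $\log|\lambda|\le C_d/n^2$.
\end{introtheorem}

We now return to quadratic maps. Let $\|f\|$ be the largest modulus of a fixed point multiplier of $f$. According to Milnor~\cite{MilnorQuad}, this is a proper function on $\mathcal{M}_2\cong\C^2$.

\begin{introtheorem}\label{ithr:quadratic}
There exists $C>0$ such that every postcritically finite quadratic rational map satisfies
$$\|f\|\le C\,n^2 .$$
Moreover, there are such maps with $n$ arbitrarily large and $\|f\|\ge n^2/C$.
\end{introtheorem}

The extremal maps in Theorem~\ref{ithr:quadratic} are specializations of one of the examples over $\L$ in~\cite{Kiwi}. Theorem~\ref{ithr:main} also yields a Liouville type inequality in the space $\operatorname{Rat}_d$ of degree $d$ maps, which we endow with any Riemannian metric.

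\begin{introcorollary}
If $f_0\in\operatorname{Rat}_d$ has an indifferent cycle of multiplier different from $1$, then there exists $c>0$ such that $\dist(f,f_0)\ge c/n(f)^2$ for every postcritically finite $f\in\operatorname{Rat}_d$.
\end{introcorollary}

We know of no earlier bound, polynomial in $n$, for the quantities in Theorems~\ref{ithr:main} and~\ref{ithr:quadratic}. Postcritically finite maps other than flexible Latt\`es maps have bounded height~\cite{BIJL}. Since the available bounds for their fields of definition are exponential in $n$, Liouville's inequality only leads from there to doubly exponential estimates. The closest dynamical results are proved by degeneration and are not effective. These are Epstein's theorem~\cite{Epstein} that quadratic maps with two non-repelling cycles of given periods at least two form a bounded set, and the theorem of Favre and Gong~\cite{FG} that a quadratic map has at most four repelling cycles of bounded period with multiplier sufficiently close to the unit circle. Both allow infinite postcritical sets. Our results do not, and we do not obtain effective versions of these two theorems.

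The proof of Theorem~\ref{ithr:main} has two steps. An inverse branch which is almost an isometry carries short loops to short loops. There are only $O(n)$ of them, so after $O(n)$ iterates a loop would repeat and form a Levy cycle, which the Schwarz lemma forbids as in the necessity part of Thurston's theorem~\cite{DH}. Hence $O(n)$ iterates produce a definite expansion wherever the orbifold has topology at a bounded scale. The second step transmits this expansion to the rest of the thick part at the cost of one more factor $n$. That expansion at one place forces expansion nearby is a familiar principle (see~\cite{McMullen}). To obtain the right power of $n$ we combine a mean value inequality with the planarity of the sphere.

\medskip
Section~\ref{sec:orbifold} sets up the orbifold and collects the hyperbolic geometry that we need. The first step is carried out in Section~\ref{sec:isometries}, which also deals with the thin part. The second step occupies Section~\ref{sec:thick}. The three theorems and the corollary are proved in Section~\ref{sec:proofs}.

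\section{The orbifold of a postcritically finite map}\label{sec:orbifold}

We use without proof the basic facts about postcritically finite maps contained in~\cite[\S\S14, 19]{MilnorBook} and about Fuchsian groups contained in~\cite{Beardon}. In particular, every cycle of $f$ is repelling or superattracting. If $n=2$, then $f$ is conjugate to $z^{\pm d}$ and all its exponents on $J$ equal $\log d$.

{\sf Until the end of Section~\ref{sec:thick} we fix a postcritically finite map $f$ with $n\ge3$ and $D(f)\le D$.}

\subsection{Weights and uniformization}
For $z\in J$, let $\nu_f(z)$ be the least common multiple of the local degrees $\deg_w f^k$ over all $k\ge1$ and $w\in f^{-k}(z)$. A critical point in $J$ is not periodic, so an orbit visits it at most once. Hence $\nu_f(z)$ divides $D(f)$. Define
$$\nu(z)=\begin{cases}1& z\notin P,\\ 2\nu_f(z)& z\in P\cap J,\\ \infty& z\in P\setminus J.\end{cases}$$
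Then $\nu(z)\deg_z f$ divides $\nu(f(z))$ for all $z$. Since $\nu\ge4$ on $P$ and $n\ge3$, the orbifold $(\sphere,\nu)$ is hyperbolic. Put $X=\sphere\setminus(P\setminus J)$ and let $\pi:\D\to X$ be the universal orbifold covering, with deck group $\Gamma$. We endow $\D$ with the metric of curvature $-1$. The quotient has area at most $2\pi n$, and the stabilizer of a point of $\D$ is either trivial or cyclic of order between $4$ and $2D$. The Julia set is a compact subset of $X$. We regard $\Gamma$-invariant functions on $\D$ also as functions on $X$.

The {\sf displacement} of $\gamma\in\Gamma$ at $y$ is $\dist(y,\gamma y)$. We also use the pseudo-hyperbolic distance $[x,y]=\tanh(\dist(x,y)/2)$ and its balls $\Delta(x,\rho)=\{y \mid [x,y]<\rho\}$.

\subsection{Branches}
A {\sf branch of order $k\ge1$} is a holomorphic map $g:\D\to\D$ such that
$$f^k\circ\pi\circ g=\pi .$$
By the divisibility property of $\nu$, whenever $f^k(\pi(y))=\pi(x)$ there is a branch of order $k$ with $g(x)=y$. Orders add under composition, and $g\sigma$ is a branch of the same order as $g$ for all $\sigma\in\Gamma$. No branch is an automorphism of $\D$, for otherwise $f^k$ would be a local isometry of degree $d^k$ of an orbifold of finite area. Hence branches strictly decrease distances.

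Off a discrete subset of $\D$, let $a_k(y)$ be the reciprocal of the norm of the derivative of $f^k$ at $\pi(y)$ in the orbifold metric. For a branch $g$ of order $k$, the number $a_k(g(x))$ is the hyperbolic norm of $g'(x)$. Moreover $a_k$ tends to $0$ at the points which $f^k\circ\pi$ sends to a puncture of $X$. Thus $a_k$ extends to a continuous $\Gamma$-invariant function with values in $[0,1)$, smooth where it is positive. We have $a_{j+k}(z)=a_j(z)\,a_k(f^j(z))$ whenever $f^j(z)\in X$. We measure expansion by
$$U_k=-\log a_k\in(0,\infty]\qquad\text{and}\qquad w_k=1-a_k^2\in(0,1].$$
Both are non-decreasing in $k$, and $w_k\le2U_k$.

\begin{lemma}\label{lem:mean}
For all $y\in\D$, $s>0$ and $k\ge 1$, the mean of $w_k$ over the circle of center $y$ and radius $s$ is at most $w_k(y)\cosh s$.
\end{lemma}

\begin{proof}
Write $w=w_k$ and $U=U_k$. Where $w<1$, multiplying the hyperbolic metric by $e^U$ gives another metric of curvature $-1$. Hence $\Delta U=e^{2U}-1$ for the hyperbolic Laplacian, and
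$$\Delta w=2e^{-2U}\Delta U-4e^{-2U}|\nabla U|^2\le 2w .$$
Let $h$ solve $\Delta h=2h$ in the disk bounded by the circle, with boundary values $w$. Then $0\le h\le1$. At a negative minimum of $w-h$ we would have $w<1$, and so $0\le\Delta(w-h)\le2(w-h)<0$. Therefore $h(y)\le w(y)$. The circular means of $h$ form a regular radial solution of the same equation, so they equal $h(y)\cosh s$.
\end{proof}

\subsection{Thin parts and counting}
By the Margulis lemma there is a universal $\eps\in(0,1]$ such that, for every $y$, the elements of $\Gamma$ with displacement less than $\eps$ at $y$ generate a cyclic or an infinite dihedral group. The second case does not occur for $\Gamma$. Indeed, one of the generators would be an involution, and then the group would also contain the smallest rotation about its center, which has order at least $4$.

Every non-trivial element of $\Gamma$ lies in a unique maximal cyclic subgroup $Z$. Let $H_Z$ be the set of points at which some non-trivial element of $Z$ has displacement less than $\eps$. The open sets $H_Z$ are pairwise disjoint. A point is {\sf thick} if it lies in none of them. In particular, the boundary points of $H_Z$ are thick. If $\sigma H_Z$ meets $H_Z$, then $\sigma$ normalizes $Z$. It follows that $\sigma\in Z$, since the only alternative is an involution centered on the axis of $Z$, and its center would lie in two of our sets.

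For $L\ge1$, let $\cN_L$ be the set of $y\in\D$ at which two {\sf non-commuting} elements of $\Gamma$ both have displacement at most $L$.

\begin{lemma}\label{lem:count}
There is a universal constant $C_0\ge1$ such that the following hold.
\begin{enumerate}
\item For $L\ge1$, the non-commuting pairs $(\alpha,\beta)$ having displacements at most $L$ at some common point fall into at most $C_0ne^{6L}$ classes under simultaneous conjugation in $\Gamma$.
\item The generators of the infinite groups $Z$ with $H_Z\neq\emptyset$ fall into at most $C_0n$ conjugacy classes.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a maximal family of thick points $o_1,\dots,o_N$ whose orbits are at mutual distance at least $\eps$. The disks of radius $\eps/2$ about them embed disjointly in the quotient, so $N=O(n)$. Every thick point is within distance $1$ of one of these orbits. Comparing areas, $O(e^r)$ elements of $\Gamma$ have displacement at most $r$ at a given $o_i$.

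For (1), let $y$ be the common point. If $y\in H_Z$, then one of the two elements, say $\alpha$, is not in $Z$. So $\alpha y\notin H_Z$, and the segment from $y$ to $\alpha y$ contains a thick point. In every case $y$ is within distance $L$ of a thick point. After conjugation, $\alpha$ and $\beta$ have displacement at most $3L+2$ at some $o_i$, and (1) follows. For (2), a generator of $Z$ has displacement $\eps$ on $\partial H_Z$, so one of its conjugates has displacement at most $3$ at some $o_i$.
\end{proof}

\section{Branches which are almost isometries}\label{sec:isometries}

\subsection{Expansion near non-commuting loops}
Our first goal is the following estimate.

\begin{proposition}\label{pro:loops}
There is a universal constant $C_1$ such that, if $y\in\cN_L$ and $T\ge C_1ne^{6L}$, then
$$w_T(y)\ge e^{-2L-2}.$$
\end{proposition}

The proof relies on two lemmas. The first one is based on Landau's classical refinement of the Schwarz lemma, whose short proof we include.

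\begin{lemma}\label{lem:transport}
Let $0<\rho<1$ and assume that $a_T(y)\ge2\rho/(1+\rho^2)$. Put $x_0=y$, and choose points $x_j$ and branches $h_j$ of order one with $h_j(x_j)=x_{j-1}$, for $1\le j\le T$. Write $g_j=h_1\cdots h_j$ and $h_{ij}=h_{i+1}\cdots h_j$. Then for every $\gamma\in\Gamma$ with $[y,\gamma y]<\rho^2$ there exist $\gamma_1,\dots,\gamma_T\in\Gamma$ such that:
\begin{enumerate}
\item $g_j\gamma_j=\gamma g_j$;
\item $[x_j,\gamma_jx_j]\le[y,\gamma y]/\rho$;
\item $h_{ij}\gamma_j=\gamma_ih_{ij}$ for $1\le i<j\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=2\rho/(1+\rho^2)$. In disk coordinates centered at $x_j$ and at $y$, write $g_j(\zeta)=\zeta\, q(\zeta)$. Then $|q|\le1$ and $|q(0)|=a_j(y)\ge a$. By the Schwarz--Pick lemma,
$$|q(\zeta)|\ge\frac{a-|\zeta|}{1-a|\zeta|}\ge\rho\qquad\text{for }|\zeta|\le\rho .$$
By Rouch\'e's theorem each point of $\Delta(y,\rho^2)$ has exactly one preimage in $\Delta(x_j,\rho)$. This defines a holomorphic inverse $\psi$ of $g_j$ on $\Delta(y,\rho^2)$, with $[x_j,\psi(y')]\le[y,y']/\rho$.

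The map $\psi\gamma g_j$ is defined near $x_j$, and there
$$\pi\psi\gamma g_j=f^j\pi g_j\psi\gamma g_j=f^j\pi\gamma g_j=f^j\pi g_j=\pi .$$
So it sends each point into its own $\Gamma$-orbit. As $\Gamma$ is countable, it agrees with some $\gamma_j\in\Gamma$. This gives (2), and (1) follows by analytic continuation.

For $x$ near $x_j$, both $h_{ij}\gamma_j(x)$ and $\gamma_ih_{ij}(x)$ lie in $\Delta(x_i,\rho)$. By (1), the branch $g_i$ sends both to $\gamma g_j(x)\in\Delta(y,\rho^2)$. Hence they coincide, which proves (3).
\end{proof}

By (1), if $\gamma$ has infinite order, then so has $\gamma_j$. Likewise, if $\alpha$ and $\beta$ do not commute, then neither do $\alpha_j$ and $\beta_j$.

The second lemma expresses the absence of Levy cycles.

\begin{lemma}\label{lem:levy}
No branch commutes with a hyperbolic element of $\Gamma$, or with a generator of a maximal parabolic subgroup.
\end{lemma}

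\begin{proof}
Let $g$ be a branch of order $k$ commuting with $\eta$. If $\eta$ is hyperbolic and $x$ lies on its axis, then
$$\dist(g(x),\eta g(x))=\dist(g(x),g(\eta x))<\dist(x,\eta x).$$
This is impossible, since the displacement of $\eta$ is minimal on the axis.

Suppose that $\eta$ generates a maximal parabolic subgroup, and identify $\D/\langle\eta\rangle$ with the punctured disk. Then $\pi$ descends to a map $\bar\pi$ which extends to the origin, is univalent near it, and sends it to a point $p\in P\setminus J$. The map $\bar g$ induced by $g$ acts as the identity on the fundamental group, so it extends with a simple zero at the origin. From $f^k\bar\pi\bar g=\bar\pi$ we get $f^k(p)=p$ and $\deg_pf^k=1$. But periodic points outside $J$ are superattracting.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:loops}]
Take $C_1=e^6C_0+1$ and suppose that $w_T(y)<e^{-2L-2}$. Then $a_T(y)>\tanh(L+1)=2\rho/(1+\rho^2)$, where $\rho=\tanh((L+1)/2)$. The disk $\Delta(y,\rho^2)$ has hyperbolic radius $\log\cosh(L+1)>L$. Hence Lemma~\ref{lem:transport} applies to a non-commuting pair $(\alpha,\beta)$ with displacements at most $L$ at $y$. It gives non-commuting pairs $(\alpha_j,\beta_j)$ with displacements less than $L+1$ at $x_j$.

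By Lemma~\ref{lem:count}~(1), there are $i<j$ and $\sigma\in\Gamma$ with $(\alpha_j,\beta_j)=(\sigma\alpha_i\sigma^{-1},\sigma\beta_i\sigma^{-1})$. By Lemma~\ref{lem:transport}~(3), the branch $h_{ij}\sigma$ commutes with $\alpha_i$ and $\beta_i$. These two elements generate a non-abelian Fuchsian group, and such a group contains a hyperbolic element. This contradicts Lemma~\ref{lem:levy}.
\end{proof}

\subsection{The thin part}
Deep inside a cusp or a collar the hyperbolic metric may be expanded very slowly. There we measure progress by the depth instead. Put $\delta_0=\eps/10$ and
$$\delta(y)=\min\{[y,\gamma y] \mid \gamma\in\Gamma\text{ has infinite order}\},\qquad \phi=\log^+(\delta_0/\delta).$$
The function $\phi$ is continuous and $\Gamma$-invariant, hence bounded on $J$. For $z\in J$ define
$$S_T(z)=50\,U_T(z)+\phi(f^T(z))-\phi(z).$$

\begin{proposition}\label{pro:thin}
If $z\in J$ and $\delta(z)<\delta_0$, then $S_T(z)\ge1/4$ for some $1\le T\le C_0n+1$.
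\end{proposition}

\begin{proof}
Let $z=\pi(y)$ and $T=\lfloor C_0n\rfloor+1$. Choose $\gamma$ of infinite order with $[y,\gamma y]=\delta(y)$. We may assume that $a=a_T(y)>0$.

{\sf Case 1:} $a<24/25$. Take $\rho=a/2$, so that $a\ge2\rho/(1+\rho^2)$. If $\delta(y)<\rho^2$, then Lemma~\ref{lem:transport} gives $\delta(x_T)\le\delta(y)/\rho$. Otherwise $\phi(y)\le-2\log\rho$. In both situations
$$\phi(x_T)-\phi(y)\ge2\log\rho=-2U_T(y)-\log4 .$$
Since $U_T(y)>1/25$, we obtain $S_T(z)\ge48/25-\log4>1/4$.

{\sf Case 2:} $a\ge24/25$. Lemma~\ref{lem:transport} applies with $\rho=3/4$. It gives elements $\gamma_j$ of infinite order with $[x_j,\gamma_jx_j]\le\frac43\delta(y)<0.14\,\eps$. Their displacements at $x_j$ are less than $\eps$.

If every $\gamma_j$ generated a maximal cyclic subgroup, then two of them would be conjugate, by Lemma~\ref{lem:count}~(2). As in the previous proof, a branch would commute with one of them, against Lemma~\ref{lem:levy}. Hence $\gamma_j=\eta^b$ for some $j$, some $\eta\in\Gamma$ and some $b\ge2$. For hyperbolic and parabolic elements,
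$$\sinh\tfrac12\dist(x,\eta^bx)\ge b\,\sinh\tfrac12\dist(x,\eta x).$$
Writing $t=[x_j,\gamma_jx_j]$, we get
$$\delta(x_j)\le\frac{t}{2\sqrt{1-t^2}}\le0.7\,\delta(y).$$
Therefore $S_j(z)\ge\phi(x_j)-\phi(y)\ge\log(1/0.7)>1/4$.
\end{proof}

\section{The thick part}\label{sec:thick}

This section is devoted to the proof of the following proposition.

\begin{proposition}\label{pro:thick}
There exists $c_1=c_1(D)>0$ such that, if $\delta(y)\ge\delta_0$, then
$$w_T(y)\ge c_1T/n^2$$
for some $T\ge1$.
\end{proposition}

A thick point may be at distance about $\log n$ from every short loop. We will show that a substantial proportion of some circle about it lies in a set $\cN_L$ with $L$ comparatively small. Then Lemma~\ref{lem:mean} will bring the estimate of Proposition~\ref{pro:loops} back to the center.

\subsection{Dirichlet polygons}
Fix $y\in\D$ with trivial stabilizer, and let $\cF$ be the closed Dirichlet polygon of $\Gamma$ centered at $y$. It is convex and has finitely many sides. Denote by $m$ the uniform probability measure on the circle of directions at $y$, and by $y_\theta(s)$ the point at distance $s$ from $y$ in the direction $\theta$. Let $\tau(\theta)\in(0,\infty]$ be the distance at which this ray leaves $\cF$. Computing the area of $\cF$ in polar coordinates, we find
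\begin{equation}\label{eq:area}
\int(\cosh\tau-1)\,dm\le n .
\end{equation}

We also need the Dirichlet polygons $\cF_Z(x)$ of a non-trivial cyclic group $Z$. Let $u$ be the angle about the fixed point of $Z$, the horocyclic coordinate, or the projection to the axis, according to the type of $Z$. Normalize $u$ so that a generator acts by $u\mapsto u+1$. Then
\begin{equation}\label{eq:cyclic}
\cF_Z(x)=\{\,|u-u(x)|\le1/2\,\},
\end{equation}
where in the elliptic case $u$ is taken modulo the order and the center belongs to all these sectors.

Finally, recall the formula for the angle of parallelism. A geodesic at distance $s$ from $y$ is seen from $y$ under the angle $4\arctan e^{-s}$. For any geodesic, the points at distance at least $s$ from $y$ form at most two rays, each seen under an angle at most $2\arctan e^{-s}$. Their directions therefore have measure at most $e^{-s}$.

\subsection{Planarity}
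For an integer $k\ge1$ let $\Theta_k=\{\theta \mid k\le\tau(\theta)<k+1\}$. The next lemma is the only place where we use that $X$ is a subset of the sphere.

\begin{lemma}\label{lem:planar}
For every $k\ge1$ and every real $r\ge1$, the set $E=\{\theta\in\Theta_k \mid y_\theta(k)\notin\cN_{16r}\}$ satisfies
$$m(E)\le15\,(e^{-r}+e^{-k}).$$
\end{lemma}

\begin{proof}
Write $p_\theta=y_\theta(\tau(\theta))$. Discarding finitely many directions, we consider only those $\theta$ for which $p_\theta$ has exactly two nearest points in the orbit of $y$, namely $y$ and $\gamma_\theta y$. Such a point $p_\theta$ has trivial stabilizer, because non-trivial stabilizers have order at least $4$. Hence $\gamma_\theta^{-1}p_\theta=p_{\theta^*}$ for a direction $\theta^*\neq\theta$ with $\tau(\theta^*)=\tau(\theta)$.

The segments from $y$ to $p_\theta$ and to $p_{\theta^*}$ project to a Jordan curve in $\sphere$. The curves of two different pairs $\{\theta,\theta^*\}$ meet only at $\pi(y)$. By the Jordan curve theorem they cannot cross there. Thus the pairs $\{\theta,\theta^*\}$ are pairwise unlinked in the circle of directions.

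Divide the circle into $M=\lceil e^{k-r}\rceil$ equal arcs. Join two distinct arcs if one contains some $\theta$ and the other contains $\theta^*$. The resulting simple graph is outerplanar, so it has at most $2M$ edges. Consequently there are at most $5M$ ordered pairs of arcs $(I,I')$, equal or not, for which
$$E(I,I')=\{\theta\in E\cap I \mid \theta^*\in I'\}$$
is non-empty. We claim that $m(E(I,I'))\le3e^{-k}$. Since $M\le e^{k-r}+1$, the claim implies the lemma.

If $\theta$ and $\theta'$ lie in the same arc, then they form an angle at most $2\pi e^{r-k}$, so
$$\sinh\tfrac12\dist(y_\theta(k),y_{\theta'}(k))\le\pi e^{r-k}\sinh k\le\tfrac\pi2e^r .$$
Hence this distance is at most $2r+3$. If both directions lie in $\Theta_k$, it follows that $\dist(p_\theta,p_{\theta'})\le2r+5\le7r$.

Fix $\theta_0\in E(I,I')$ and write $\gamma_0=\gamma_{\theta_0}$. For $\theta\in E(I,I')$, the element $\gamma_\theta\gamma_0^{-1}$ sends $p_{\theta_0}$ to $\gamma_\theta p_{\theta_0^*}$. This point is within $7r$ of $\gamma_\theta p_{\theta^*}=p_\theta$, which is within $7r$ of $p_{\theta_0}$. So $\gamma_\theta\gamma_0^{-1}$ has displacement at most $14r+2\le16r$ at $y_{\theta_0}(k)$. Since $\theta_0\in E$, all these elements commute. Therefore they generate a cyclic group $Z$.

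Write $\gamma_\theta=\sigma\gamma_0$ with $\sigma\in Z$. If $Z$ is non-trivial, then $p_\theta$ belongs both to $\cF_Z(y)$ and to $\cF_Z(\gamma_\theta y)=\sigma\cF_Z(\gamma_0y)$, and it is not a fixed point of $Z$. By~\eqref{eq:cyclic}, this leaves at most three possibilities for $\sigma$. In every case the points $p_\theta$, with $\theta\in E(I,I')$, lie on at most three geodesics. They are at distance at least $k$ from $y$, and the claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:thick}}
It suffices to consider points $y$ with trivial stabilizer. Indeed, the other points lie in the sets $H_Z$ with $Z$ finite, on which $\delta\ge\delta_0$. Moreover, the conclusion forces $T\le n^2/c_1$, so it passes to limits by continuity.

There exists $\kappa=\kappa(D)\in(0,1)$ such that, for every non-trivial cyclic $Z\subset\Gamma$, the directions whose whole ray lies in $\cF_Z(y)$ have measure at least $\kappa$. In fact, if $Z$ is finite, then $\cF_Z(y)$ is a sector of angle at least $\pi/D$. The point $y$ lies on its bisector, and sees the ideal boundary of the sector under an angle at least as large. If $Z$ is infinite, then $\cF_Z(y)$ is the complement of two half-planes at distance at least $\delta_0$ from $y$. Each of them hides a set of directions of measure at most $\frac2\pi\arctan e^{-\delta_0}<\frac12$.

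Choose an integer $K=K(D)\ge1$ such that $3030\,e^{-K}\le\kappa/4$. If $y\in\cN_{2K}$, then Proposition~\ref{pro:loops} with $T=\lceil C_1ne^{12K}\rceil$ gives the result. So assume that $y\notin\cN_{2K}$. Then the elements with displacement at most $2K$ at $y$ generate a cyclic group $Z$, and $\cF$ agrees with $\cF_Z(y)$ within distance $K$ of $y$. Here $\cF_Z(y)=\D$ if $Z$ is trivial. Hence $m\{\tau\ge K\}\ge\kappa$.

Let $R$ be the smallest positive integer with $\cosh R-1\ge2n/\kappa$. Then $e^R\le17n/\kappa$ and, by~\eqref{eq:area}, $m\{\tau\ge R\}\le\kappa/2$. It follows that $R>K$ and
$$\sum_{k=K}^{R-1}m(\Theta_k)\ge\kappa/2 .$$
For $K\le k<R$ put
$$r_k=K+\frac{R-k}{200},\qquad \Theta'_k=\{\theta\in\Theta_k \mid y_\theta(k)\in\cN_{16r_k}\}.$$
By Lemma~\ref{lem:planar},
$$\sum_{k=K}^{R-1}m(\Theta_k\setminus\Theta_k')\le15\,e^{-K}(200+2)\le\kappa/4 .$$
Thus the sets $\Theta'_k$ have total measure at least $\kappa/4$. Since $\sum_{j\ge1}e^{-j/200}<200$, there is some $k=R-j$ with
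$$m(\Theta'_k)\ge\frac{\kappa}{800}\,e^{-0.005j}.$$

Let $L=16r_k=16K+0.08j$ and $T=\lceil C_1ne^{6L}\rceil$. By Proposition~\ref{pro:loops}, $w_T(y_\theta(k))\ge e^{-2L-2}$ for all $\theta\in\Theta'_k$. By Lemma~\ref{lem:mean},
$$w_T(y)\ge e^{-k}\,m(\Theta'_k)\,e^{-2L-2}\ge\frac{\kappa e^{j}}{17n}\cdot\frac{\kappa e^{-0.005j}}{800}\cdot e^{-32K-2-0.16j}.$$
On the other hand, $T\le2C_1ne^{96K+0.48j}$. As $1-0.005-0.16-0.48>0$, the quotient $w_T(y)/T$ is at least $c_1/n^2$, where $c_1>0$ depends only on $\kappa$ and $K$. \qed

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Lower bounds for the expansion}

\begin{proof}[Proof of Theorem~\ref{ithr:main}]
We may assume that $n\ge3$. We claim that there is $c_2=c_2(D)>0$ such that every $z\in J$ admits a time $T$ with
\begin{equation}\label{eq:window}
1\le T\le n^2/c_2\qquad\text{and}\qquad S_T(z)\ge c_2T/n^2 .
\end{equation}
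If $\delta(z)<\delta_0$, this follows from Proposition~\ref{pro:thin}. Otherwise $\phi(z)=0$, so $S_T(z)\ge50U_T(z)\ge w_T(z)$, and it follows from Proposition~\ref{pro:thick} and $w_T\le 1$.

Now $S_{j+k}(z)=S_j(z)+S_k(f^j(z))$. Cut the orbit of $z$ into consecutive stretches as in~\eqref{eq:window}. Since these have bounded length, $\phi$ is bounded on $J$, and $U_k$ is non-decreasing in $k$, there is a constant $B$ depending on $f$ such that
\begin{equation}\label{eq:uniform}
U_k(z)\ge\frac{c_2\,k}{50\,n^2}-B\qquad\text{for all }z\in J\text{ and }k\ge1 .
\end{equation}
Put $c=c_2/50$. By the ergodic decomposition it suffices to treat an ergodic measure $\mu$.

If $\mu(P)>0$, then $\mu$ is carried by a cycle in $P\cap J$, say of period $p$ and multiplier $\lambda$. At a point $z$ of this cycle, $U_{kp}(z)=k\log|\lambda|/\nu(z)$. So~\eqref{eq:uniform} gives $\chi(\mu)\ge\nu(z)c/n^2\ge c/n^2$.

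If $\mu(P)=0$, then almost every orbit avoids $P$ and returns infinitely often to a compact subset of $J\setminus P$. On such a set the spherical and orbifold metrics are comparable. Applying Birkhoff's theorem along the return times and using~\eqref{eq:uniform}, we get $\chi(\mu)\ge c/n^2$.
\end{proof}

\begin{proof}[Proof of the corollary]
By the implicit function theorem the cycle persists near $f_0$, and its multiplier $\lambda(f)$ is holomorphic and non-zero there. So $\log|\lambda(f)|\le C\dist(f,f_0)$ near $f_0$. If $f$ is postcritically finite, then the cycle is repelling. Theorem~\ref{ithr:main} applies with $D=2^{2d-2}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{ithr:quadratic}]
If $f$ has a superattracting fixed point, then it is conjugate to $z^2+c$ with $|c|\le2$, and $\|f\|\le4$. Otherwise its three fixed points are repelling. Their multipliers satisfy
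$$\lambda_1\lambda_2\lambda_3=\lambda_1+\lambda_2+\lambda_3-2$$
(see~\cite{MilnorQuad}). Hence $|\lambda_3|\,(|\lambda_1\lambda_2|-1)\le|\lambda_1|+|\lambda_2|+2\le4|\lambda_1\lambda_2|$. By Theorem~\ref{ithr:main} with $D=4$,
$$|\lambda_3|\le\frac{4}{1-|\lambda_1\lambda_2|^{-1}}\le\frac{4}{1-e^{-2c(4)/n^2}}\le Cn^2 .$$
The same holds for $\lambda_1$ and $\lambda_2$ by symmetry.
\end{proof}

\subsection{Examples}
Both families of examples are based on the standard estimate for the time needed to cross the gate opened by a saddle-node bifurcation.

\begin{lemma}\label{lem:gate}
Let $A>0$, $0<\beta\le1$ and $t_*\in[0,1]$. If $t_0,\dots,t_N\in[0,1]$ satisfy $t_{k+1}\le t_k-A(t_k-t_*)^2-\beta$ for all $k<N$, then $N\le C\beta^{-1/2}$, where $C$ depends only on $A$.
\end{lemma}

\begin{proof}
At most $2\beta^{-1/2}+1$ terms lie within $\sqrt\beta$ of $t_*$. At most $2+2^{1-i}A^{-1}\beta^{-1/2}$ terms lie at a distance between $2^i\sqrt\beta$ and $2^{i+1}\sqrt\beta$. Sum over the $O(1+\log(1/\beta))$ relevant values of $i\ge0$.
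\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithr:sharp}]
Consider
$$f_b(z)=1-b/z^d,\qquad b=b_0+\beta,\qquad b_0=d^d/(d+1)^{d+1},$$
with $\beta>0$ small. The critical points are $0$ and $\infty$, and $0\mapsto\infty\mapsto1$. The function $t-f_{b_0}(t)$ is uniformly convex on $(0,1]$ and has a double zero at $t_*=d/(d+1)$. So there is $A>0$ such that
$$f_b(t)\le t-A(t-t_*)^2-\beta\qquad\text{on }(0,1].$$
By Lemma~\ref{lem:gate}, there is a first $N=N(b)$ with $f_b^N(1)\le0$, and $N=O(\beta^{-1/2})$.

The orbit of $1$ under $f_{b_0}$ stays in $(t_*,1]$, so $N(b)\to\infty$ as $\beta\to0$. Moreover, $N$ is locally constant wherever $f_b^N(1)<0$. Hence there are arbitrarily small $\beta$ with $f_b^N(1)=0$. For these both critical points are periodic, $f_b$ is hyperbolic, and $n=N+2=O(\beta^{-1/2})$.

The double fixed point $t_*$ of $f_{b_0}$ splits into two fixed points of $f_b$. Their multipliers $\lambda_1,\lambda_2$ are close to $1$, so both are repelling for our parameters. The product $\lambda_1\lambda_2$ is holomorphic in $b$ and equals $1$ at $b_0$. Therefore $\log|\lambda_1|\le\log|\lambda_1\lambda_2|=O(\beta)=O(n^{-2})$.
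\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{ithr:quadratic}]
For real $b\ge2$ consider
$$F(z)=\frac{1}{(1-z)(1-bz)} .$$
In the coordinate $\zeta=\tau/z$, with $b=\tau^{-2}$, this is the map $\tau-(1+\tau^2)/\zeta+\tau/\zeta^2$ from the examples in~\cite[\S5]{Kiwi}. Its critical points are $\infty$, which belongs to the cycle $\infty\mapsto0\mapsto1\mapsto\infty$, and $\omega=(1+b)/(2b)\in(1/b,3/4]$.

For $t\in(1/b,3/4]$ put $v=(1-t)(bt-1)>0$. Then
$$0<F^2(t)=\frac{v^2}{(v+1)(v+b)}<\frac vb\le t-t^2-\frac1{4b}.$$
By Lemma~\ref{lem:gate}, there is a first $N=N(b)$ with $F^{2N}(\omega)\le1/b$, and $N=O(\sqrt b)$.

As $b\to\infty$, the point $\omega$ tends to $1/2$, and $F^2$ converges locally uniformly on $(0,1)$ to $t(1-t)/(1+t(1-t))$. This limit maps $(0,1)$ into itself, so $N(b)\to\infty$. As in the previous proof, there are arbitrarily large $b$ with $F^{2N}(\omega)=1/b$. Since $F(1/b)=\infty$, these maps are postcritically finite, with $N\le n\le2N+3=O(\sqrt b)$.

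Finally, $F$ has a fixed point $x>1$. It satisfies $x(x-1)(bx-1)=1$, so
$$|F'(x)|=\frac{x}{x-1}+\frac{bx}{bx-1}>x^2(bx-1)>b-1 .$$
Thus $\|F\|>b-1\ge n^2/C$ for a suitable constant $C$.
\end{proof}

\end{document}
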